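\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gF}{\mathsf{g}}
\newcommand{\PF}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\Up}{\Upsilon}
\newcommand{\that}{\hat{\theta}}
\newcommand{\al}{\alpha}
\newcommand{\abar}{\overline{\alpha}}
\newcommand{\bbar}{\overline{\beta}}
\newcommand{\ol}{\overline}
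\newcommand{\ddbar}{\partial\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CS}{CS}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The conformal anomaly in all dimensions]{The conformal anomaly of
complete Einstein--K\"ahler metrics in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in every dimension, for the dependence of the
renormalised volume of a strictly pseudoconvex domain on the contact form.
It is written out in pseudohermitian curvature and torsion for all
five-dimensional and all spherical boundaries. We then study the critical
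contact forms. There is exactly one, up to scale, on every CR manifold near
one that carries a negative Einstein contact form. In every dimension there
is also an open set of CR structures with none.
\end{abstract}

\maketitle

\section{Introduction}

The renormalised volume of a strictly pseudoconvex domain depends on a choice
of contact form at infinity. In this paper we compute this dependence in all
dimensions and ask whether it singles out a preferred contact form.

Let $\ol X$ be a compact complex manifold of dimension $n+1\geq2$ with smooth
connected strictly pseudoconvex boundary $M$. Let $g_+$ be a Hermitian metric
on the interior $X$ that agrees near $M$ with the approximately Einstein
complete K\"ahler metric of Fefferman~\cite{fef}. Seshadri~\cite{ses} attached
to each pseudohermitian structure $\theta$ on $M$ its \emph{special defining
function}. This is the unique defining function $\phi$, negative in $X$, that
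satisfies
\begin{equation}\label{eq:special}
\Im\partial\phi|_{TM}=\theta,\qquad
|\partial\log(-\phi)|^2_{g_+}=1\quad\text{near }M.
\end{equation}
The \emph{renormalised volume} $V_\theta$ is defined by the expansion
$$
\Vol(\{\phi<\epsilon\})=c_0\epsilon^{-n-1}+\dots+c_n\epsilon^{-1}
+L\log(-\epsilon)+V_\theta+o(1),
$$
and for $\that=e^{2\Up}\theta$ the difference $V_{\that}-V_\theta$ is the
\emph{conformal anomaly}. The main theorem of~\cite{ses} treats $n=1$. It
computes the anomaly and shows that $L=0$.

Herzlich~\cite{her} obtained parallel results for $n=1$ in another gauge, and
proposed a study of the operator given by the variation of the renormalised
volume. Marugame~\cite{mar18} proved that $L=0$ for all $n$.
Hirachi--Marugame--Matsumoto~\cite{hmm} expressed a differently renormalised
volume through the total $Q'$-curvature; see also~\cite{mar21}. Their
construction uses Fefferman's defining function in place of
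\eqref{eq:special}, applies only to pseudo-Einstein contact forms, and has no
anomaly. We are not aware of a published formula for $V_{\that}-V_\theta$ when
$n\geq2$.

To state ours, recall that $\theta$ determines the Fefferman metric
$$
\gF=h_{\al\bbar}\theta^\al\theta^{\bbar}+2\theta\sigma
$$
on the canonical circle bundle $\pi\colon\FF\to M$. Here $h$ is the Levi form
and $\sigma$ is a multiple of the connection form of Lee~\cite{lee}. Let $\PF$
be the Schouten tensor of $\gF$ and let $\Omega^{(1)},\dots,\Omega^{(n-1)}$ be
its extended obstruction tensors in the sense of Graham~\cite{gra}, all
regarded as endomorphisms of $T\FF$. (We recall them in
\S~\ref{sec:jacobi}; $\Omega^{(1)}$ is a multiple of the Bach tensor.) Put
$K_l=\Omega^{(l+1)}/l!$ and
\begin{equation}\label{eq:Jk}
J_k=\sum\frac{K_{d_r-d_{r-1}-2}}{d_r(d_r-1)}\cdots
\frac{K_{d_1-d_0-2}}{d_1(d_1-1)}\,\PF^{d_0}.
\end{equation}
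The sum is over all $r\geq0$ and all integer sequences with $d_0\in\{0,1\}$,
$d_j\geq d_{j-1}+2$ and $d_r=k$. Thus $J_0=I$, $J_1=\PF$,
$J_2=\frac12\Omega^{(1)}$ and $J_3=\frac16(\Omega^{(2)}+\Omega^{(1)}\PF)$.
Define a family of one-forms on $\FF$, with parameter $\tau$, by
\begin{equation}\label{eq:Theta}
\Theta=\frac{\theta}{\tau}+2\sum_{k=0}^n\frac{\tau^k}{k+1}\,\sigma\circ J_k,
\end{equation}
and let $\hat\Theta$ be the corresponding family for $\that$. The forms
$\hat\Theta-\Theta$, $d\Theta$ and $d\hat\Theta$ descend to $M$. We write
$[\tau^k]$ for the coefficient of $\tau^k$ and set
$$
\kappa_n=\frac{(-1)^{n+1}}{4^{n+1}(n+1)!}.
$$

\begin{thm}\label{thm:main}
For every $n\geq1$ and any two pseudohermitian structures $\theta$, $\that$ on
$M$, the conformal anomaly is
$$
V_{\that}-V_\theta=\kappa_n\,[\tau^0]\int_M(\hat\Theta-\Theta)\wedge
\sum_{j=0}^n(d\Theta)^j\wedge(d\hat\Theta)^{n-j}.
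$$
\end{thm}

In the following cases we eliminate the Fefferman metric. Let $A_{\al\beta}$,
$\Ric_{\al\bbar}$ and $\Scal$ be the pseudohermitian torsion, Ricci curvature
and scalar curvature, let $T$ be the characteristic vector field, and put
\begin{gather*}
P=\frac{\Scal}{2(n+1)},\qquad
P_{\al\bbar}=\frac{\Ric_{\al\bbar}-Ph_{\al\bbar}}{n+2},\qquad
T_\al=\frac{P_{,\al}-iA_{\al\beta,}{}^{\beta}}{n+2},\\
\psi_\al=P_{\al\bbar}\theta^{\bbar}+iA_{\al\beta}\theta^\beta+2iT_\al\theta,
\qquad \psi^\al=h^{\al\bbar}\,\ol{\psi_\beta}.
\end{gather*}

\begin{cor}\label{cor:main}
If $n=2$, then $V_{\that}-V_\theta=\cS(\that)-\cS(\theta)$, where
$$
\cS(\theta)=-\frac1{384}\int_M\Big(2P\big(\det(P_\al{}^\beta)-|A|^2\big)
+\Im\big(A^{\al\beta}(A_{\al\beta,T}-2T_{\al,\beta})\big)\Big)\,
\theta\wedge(d\theta)^2.
$$
If $n$ is arbitrary and $M$ is spherical, the same identity holds with
\begin{multline*}
\cS(\theta)=\kappa_n\sum_{1\leq k\leq(n+1)/2}\frac{(n+1)!}{k!^2\,(n+1-2k)!}
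\Big(1-\frac{4^kk!^2}{(2k+1)!}\Big)\\
\times\int_M\theta\wedge(d\theta)^{k-1}\wedge(i\psi^\al\wedge\psi_\al)^k
\wedge(2iP_{\al\bbar}\theta^\al\wedge\theta^{\bbar})^{n+1-2k}.
\end{multline*}
\end{cor}

The Chern--Moser tensor does not occur in the first formula, and no derivative
of curvature or torsion contributes to the second.

Since $L=0$, the functional $\theta\mapsto V_\theta$ is unchanged by constant
rescalings. We call its critical points \emph{critical structures}. We call
$\theta$ \emph{Einstein} if $A=0$ and $\Ric_{\al\bbar}$ is a constant multiple
of $h_{\al\bbar}$. Examples with $\Scal<0$ are the unit circle bundles in the
anticanonical bundles of compact Einstein--K\"ahler manifolds with $c_1<0$.
Below, a \emph{nearby} CR structure is one that is sufficiently close in
$C^\infty$ and again bounds a compact complex manifold. Local maxima refer to
the $C^2$ topology on conformal factors modulo constants.

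\begin{thm}\label{thm:crit}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] For any $M$ and $\theta$, the renormalised volume
$V_{e^{2\Up}\theta}$ takes every real value as $\Up$ ranges over an arbitrarily
small $C^1$ neighbourhood of $0$.
\item[(b)] An Einstein structure with $\Scal\neq0$ is critical. If $\Scal>0$,
its second variation is indefinite. If $\Scal<0$, it is a strict local maximum,
and its constant multiples are the only critical structures on $M$.
\item[(c)] If $M$ has an Einstein structure with $\Scal<0$, then every nearby
CR structure has exactly one critical structure up to constant multiples, and
this is a strict local maximum.
\item[(d)] There is an $X$, carrying a complete complex hyperbolic metric, such
that neither the CR structure of $M$ nor any nearby one has a critical
structure.
\end{enumerate}
\end{thm}

In conformal geometry, local extremality at Einstein metrics and its behaviour
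under perturbation were studied by Chang--Fang--Graham~\cite{cfg} and
Guillarmou--Moroianu--Schlenker~\cite{gms}. The local assertions in (b) and (c)
are modelled on their work. The uniqueness and nonexistence assertions are
global: the competing contact forms are subject to no curvature, ellipticity or
smallness condition.

The proof of Theorem~\ref{thm:main} rests on two observations. The volume form
of $g_+$ is a power of the curvature of a circle bundle, so the volume enclosed
by a hypersurface is a Chern--Simons integral. Along the null geodesics of the
ambient metric, the connection form in this integral is given by a linear
Jacobi equation. Chern--Simons forms were brought into this subject by
Burns--Epstein~\cite{be}, and Marugame's proof that $L=0$ also applies Stokes'
theorem to the volume form.

For nonspherical $M$ with $n\geq3$ we do not expand the tensors $\Omega^{(k)}$
in pseudohermitian terms. Nor do we classify the critical structures on the
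sphere.

\textit{Layout of the paper.} The facts we need about the ambient metric are
collected in \S~\ref{sec:pseudo}. In \S~\ref{sec:jacobi} we express the special
defining function and the volume form through Jacobi fields.
Theorem~\ref{thm:main} is proved in \S~\ref{sec:volume},
Corollary~\ref{cor:main} in \S~\ref{sec:n=2} and Theorem~\ref{thm:crit} in
\S~\ref{sec:crit}. The ball is worked out in \S~\ref{sec:ball}.

\textit{Notations.} Pseudohermitian conventions are those of~\cite{ses}. In
particular $d\theta=ih_{\al\bbar}\theta^\al\wedge\theta^{\bbar}$, and indices
after a comma are covariant derivatives. We put $m=n+1$,
$dv_\theta=\theta\wedge(d\theta)^n$ and $d^c=i(\ol\partial-\partial)$, so that
$d^cf=2\Im\partial f$ for real $f$. A prime denotes $\partial/\partial\tau$.

\section{Pseudohermitian geometry}\label{sec:pseudo}

\subsection{The ambient metric}
We recall the construction of~\cite{fef}; see~\cite[\S~2]{hmm} for its global
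form. Let $\tilde X$ be the canonical bundle, with its zero section removed,
over a neighbourhood of $M$. Given holomorphic coordinates on the base, write
the fibre coordinate as $(z^0)^{n+2}$. There is a function $\br$ on $\tilde X$,
negative over $X$, that is locally $|z^0|^2\rho$ with
\begin{equation}\label{eq:MA}
\det\begin{pmatrix}\rho&\rho_{\ol k}\\ \rho_j&\rho_{j\ol k}\end{pmatrix}
=-1+O(\rho^{n+2}).
\end{equation}
The complex Hessian of $\br$ is a Lorentz--K\"ahler metric
$\la\cdot,\cdot\ra$, the \emph{ambient metric}, whose Ricci tensor is
$O(\br^n)$. The complex Hessian of $-\log(-\br)$ descends to $g_+$.

We identify a real tangent vector with its $(1,0)$ part, so that the real
metric is $\Re\la\cdot,\cdot\ra$. Its connection and curvature are denoted by
$\nabla$ and $R$. The Euler field $E=z^0\partial/\partial z^0$ satisfies
\begin{equation}\label{eq:euler}
\partial\br=\la\cdot,E\ra,\qquad\la E,E\ra=\br,\qquad\nabla E=I,\qquad
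R(\cdot,\cdot)E=0.
\end{equation}
The projection to $X$ maps $E^\perp$, with the metric
$\la\cdot,\cdot\ra/(-\br)$, isometrically onto $(T^{1,0}X,g_+)$.

The circle bundle $\tilde X/\R_+$ restricts to $\FF$ over $M$. By a
\emph{connection form} we mean a circle-invariant real one-form that takes the
value $2$ on $iE$. An example, defined over the interior, is
$\bT=d^c\log(-\br)$. The real K\"ahler form of $g_+$ is
$-\frac i2\ddbar\log(-\br)=-\frac14d\bT$, so the volume form of $g_+$ is
\begin{equation}\label{eq:dv}
dv_+=\kappa_n(d\bT)^m.
\end{equation}

\subsection{Structure equations}
A pseudohermitian structure $\theta$ identifies $\FF$ with the submanifold of
$\{\br=0\}$ on which $\Im\partial\br=\theta$. Along $\{\br=0\}$ the ambient
tangent bundle, metric and connection descend to the CR tractor bundle, metric
and connection~\cite{cg,mar21}. The formulae of Gover--Graham~\cite{gg} for
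that connection say the following. Along $\FF$ there is a circle-invariant
frame $Z=E,W_\al,Y$, whose only nonzero products are $\la Z,Y\ra=1$ and
$\la W_\al,W_\beta\ra=h_{\al\bbar}$, such that
\begin{equation}\label{eq:structure}
\begin{aligned}
\nabla Z&=i\sigma Z+\theta^\al W_\al+i\theta Y,\\
\nabla W_\al&=-\psi_\al Z+(\omega_\al{}^\beta+i\sigma\delta_\al^\beta
+iP_\al{}^\beta\theta)W_\beta-h_{\al\bbar}\theta^{\bbar}Y,\\
\nabla Y&=i\eta Z+\psi^\al W_\al+i\sigma Y.
\end{aligned}
\end{equation}
Here $\omega_\al{}^\beta$ are the pseudohermitian connection forms, and
$$
\eta=iT_\al\theta^\al-iT_{\abar}\theta^{\abar}-S\theta,\qquad
S=-\frac1n\big(2\Re T_{\al,}{}^\al+P_{\al\bbar}P^{\al\bbar}-|A|^2\big).
$$
Thus $T\FF$ is the real orthogonal complement of $Z$ and $Y$, the induced
metric is $\gF$, and $\sigma=\Im\la\cdot,Y\ra$ on $T\FF$. The real ambient
metric is a Fefferman--Graham ambient metric for $\gF$~\cite{fg}. In particular
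$\nabla_\xi Y=\PF\xi$ for $\xi\in T\FF$, and so $\sigma\circ\PF=\eta$.

\section{The Jacobi equation}\label{sec:jacobi}

\subsection{The special defining function}
For $p\in\FF$ and small $\tau\leq0$ put
$\Phi(p,\tau)=\Phi_\tau(p)=\exp_p(\tau Y)$. We identify the tangent spaces
along each of these null geodesics by parallel transport. By \eqref{eq:euler},
$$
E=Z+\tau Y,\qquad\br=2\tau\qquad\text{at }\Phi(p,\tau).
$$
For $\xi\in T_p\FF$ set $J(\tau)\xi=(\Phi_\tau)_*\xi$ and
$K(\tau)\xi=R_{\Phi(p,\tau)}(Y,\xi)Y$. The Jacobi equation reads
\begin{equation}\label{eq:jacobi}
J''=KJ,\qquad J(0)=I,\qquad J'(0)=\PF.
\end{equation}
The values of $K$ are orthogonal to $Y$ and $E$ in the real metric. Hence $K$
and $J$ are endomorphisms of $T_p\FF$.

Write $K\sim\sum K_l\tau^l$. For $l\leq n-2$, the tensor
$l!K_l=(\nabla_Y^lR)(Y,\cdot)Y$ is by definition the extended obstruction
tensor $\Omega^{(l+1)}$, and it is a natural tensor of
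$\gF$~\cite[\S~2]{gra}. Comparing coefficients in \eqref{eq:jacobi} gives
$k(k-1)J_k=\sum_lK_lJ_{k-2-l}$ for the Taylor coefficients of $J$. Iterating
this relation gives \eqref{eq:Jk}.

Let $\delta_r$ be the dilation $z^0\mapsto rz^0$, $r>0$. The map
$(r,p,\tau)\mapsto\delta_r\Phi(p,\tau)$ provides coordinates near $\{\br=0\}$,
in which $\br=2r^2\tau$. They descend to an identification of a collar of $M$
with a product $M\times(-\epsilon_0,0]$, which we use from now on.

\begin{lem}\label{lem:special}
The special defining function of $\theta$ is $\phi=2\tau$. Its gradient with
respect to $g_+$ is a multiple of $\partial/\partial\tau$.
\end{lem}

\begin{proof}
At $r=1$ we have $dr=\Re\la\cdot,Y\ra$, as one sees by evaluating both sides on
$E$, $Y$ and $J\xi$. The function $\phi=2\tau=\br/r^2$ therefore satisfies
\begin{equation}\label{eq:dphi}
\partial\phi=\la\cdot,E-2\tau Y\ra=\la\cdot,Z-\tau Y\ra
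\end{equation}
there. The vector $Z-\tau Y$ lies in $E^\perp$, has squared length $-2\tau$,
and is congruent to $-2\tau Y$ modulo $E$. This gives the direction of the
gradient, and $|\partial\phi|^2_{g_+}=(-\br)(-2\tau)=\phi^2$. At $\tau=0$,
\eqref{eq:dphi} gives $\Im\partial\phi=\theta$. Thus $\phi$ solves
\eqref{eq:special}, whose solution is unique by~\cite[Lemma~3.1]{ses}.
\end{proof}

\subsection{The connection form and the volume form}
From now on $\Theta$ denotes the family $\Phi_\tau^*\bT$ of connection forms on
$\FF$. The next lemma shows that \eqref{eq:Theta} is its Laurent expansion up
to order $\tau^n$.

\begin{lem}\label{lem:Theta}
The family $\tau\Theta$ is smooth up to $\tau=0$, where it equals $\theta$.
Moreover
\begin{gather}
(\tau\Theta)'=2\,\sigma\circ J,\qquad
\Phi_\tau^*\,d^c\log(-\phi)=-\tau\Theta',\label{eq:Thetaprime}\\
dv_+=-m\kappa_n\,\tau^{-m-1}\det J(\tau)\,d\tau\wedge dv_\theta.
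\label{eq:detJ}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:euler}, $\tau\Theta(\xi)=\Im\la J\xi,E\ra$, which gives the first
assertion. The function $\la J'\xi,E\ra-\la J\xi,Y\ra$ has derivative
$\la KJ\xi,E\ra=0$, and it vanishes at $\tau=0$ by \eqref{eq:structure}. Hence
$(\tau\Theta)'(\xi)=2\Im\la J\xi,Y\ra=2\sigma(J\xi)$. It follows that
$\tau\Theta'(\xi)=-\tau^{-1}\Im\la J\xi,Z-\tau Y\ra$, and \eqref{eq:dphi}
completes the proof of \eqref{eq:Thetaprime}.

The ambient K\"ahler form is a multiple of $d(\br\bT)$. By \eqref{eq:dv}, the
ambient volume form at $r=1$ is therefore a constant multiple of
$\tau^{m+1}dr\wedge\sigma\wedge dv_+$. On the other hand, the real metric at
$r=1$ is $2\tau\,dr^2+2\,dr\,d\tau+\gF(J\cdot,J\cdot)$. Its volume form is a
constant multiple of $\det J\,dr\wedge\sigma\wedge d\tau\wedge dv_\theta$. This
proves \eqref{eq:detJ} up to a constant. Since $\bT(Y)=0$, we have
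$dv_+=m\kappa_n\,d\tau\wedge\Theta'\wedge(d\Theta)^n$, and the leading term
$\theta/\tau$ of $\Theta$ fixes the constant.
\end{proof}

\section{Volume renormalisation (proof of Theorem~\ref{thm:main})}
\label{sec:volume}

\subsection{The volume as a Chern--Simons integral}
For connection forms $\Xi_0,\Xi_1$ on $\FF$ put
$$
\CS(\Xi_0,\Xi_1)=\int_M(\Xi_1-\Xi_0)\wedge
\sum_{j=0}^n(d\Xi_0)^j\wedge(d\Xi_1)^{n-j}.
$$
This equals $\int_{M\times[0,1]}(d\bXi)^m$ for any connection form $\bXi$ on
$\FF\times[0,1]$ with boundary values $\Xi_0$ and $\Xi_1$. Indeed, the integral
depends only on the boundary values by Stokes' theorem, and the linear
interpolation gives the stated expression. Consequently
\begin{equation}\label{eq:cocycle}
\CS(\Xi_0,\Xi_1)+\CS(\Xi_1,\Xi_2)=\CS(\Xi_0,\Xi_2).
\end{equation}

Fix a collar $\UU$ of $M$ on which \eqref{eq:dv} holds. Fix also a connection
form $\bXi$ over $\UU$ that is smooth up to $M$ and equals $\bT$ near the inner
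boundary of $\UU$. Let $\Xi$ be its pullback to $\FF$. None of these choices
involves $\theta$.

\begin{lem}\label{lem:stokes}
Let $\bT_1$ be a connection form over $\UU\setminus M$ that equals $\bT$ near
the inner boundary. Then, for small $\tau<0$,
$$
\int_{\UU\cap\{\phi<2\tau\}}(d\bT_1)^m
=\int_\UU(d\bXi)^m+\CS(\Xi,\Phi_\tau^*\bT_1).
$$
\end{lem}

\begin{proof}
Stokes' theorem gives
$$
\int_{\UU\cap\{\phi<2\tau\}}\big((d\bT_1)^m-(d\bXi)^m\big)
=\CS(\Phi_\tau^*\bXi,\Phi_\tau^*\bT_1).
$$
The map $\Phi$ identifies the circle bundle over $\{\phi\geq2\tau\}$ with
$\FF\times[\tau,0]$. The integral of $(d\bXi)^m$ over this set is therefore
$\CS(\Phi_\tau^*\bXi,\Xi)$. Subtract and use \eqref{eq:cocycle}.
\end{proof}

Taking $\bT_1=\bT$, we obtain the exact identity
\begin{equation}\label{eq:exact}
\Vol(\{\phi<2\tau\})=C+\kappa_n\CS(\Xi,\Theta),
\end{equation}
where $C$ depends on neither $\theta$ nor $\tau$. The right-hand side is
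$\tau^{-m}$ times a smooth function of $\tau$, which recovers Marugame's
theorem that $L=0$. Subtracting \eqref{eq:exact} from the same identity for
$\that$ gives
$$
V_{\that}-V_\theta=\kappa_n[\tau^0]\CS(\Theta,\hat\Theta).
$$
Each term of the integrand is a product of $n+1$ factors with at most simple
poles. Hence only the expansions of $\Theta$ and $\hat\Theta$ up to order
$\tau^n$ contribute. This proves Theorem~\ref{thm:main}.

\subsection{Dependence on the conformal factor}
We next describe the anomaly as a differential operator in $\Up$. This adapts
Graham's analysis of the renormalised volume coefficients~\cite{gra}; our
$\sL_1$ corresponds to the tensor in his Theorem~1.5. Define
$$
G_\theta=[x^m]\det J(-x),\qquad G[\Up]=e^{2m\Up}G_{e^{2\Up}\theta},\qquad
b_n=\frac{2}{4^{n+1}n!}.
$$
Let $D$ solve $D''=KD$ with $D(0)=0$ and $D'(0)=I$, and put
$$
B(x)=-\pi_*\,J(-x)^{-1}D(-x)\,\gF^{-1}\pi^*,\qquad
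\sL_k=[x^m]\big(\det J(-x)\,\Lambda^kB(x)\big).
$$
The Wronskian identities for \eqref{eq:jacobi} give $(J^{-1}D)'=(J^*J)^{-1}$,
where the adjoint is taken with respect to $\gF$. So $B(x)$ is a symmetric
bilinear form on $T^*M$, and $\sL_k$ is one on $\Lambda^kT^*M$. We have
$B(x)=xB_1+O(x^2)$ with $B_1(d\Up,d\Up)=4\Up_\al\Up^\al$. Hence $\sL_k=0$ for
$k>m$, and $\sL_m=\Lambda^mB_1\geq0$.

These quantities involve only $\gF$, $\PF$ and $K_0,\dots,K_{n-2}$. Indeed,
$K_{n-1}$ enters only $G_\theta$, and only through its trace. That trace
vanishes because the ambient Ricci tensor is $O(\br^n)$. Thus $G_\theta$ and
$\sL_k$ are local pseudohermitian invariants.

\begin{prop}\label{prop:MA}
We have $\int_MG[\Up]\,dv_\theta=0$ and
\begin{equation}\label{eq:path}
V_{e^{2\Up}\theta}-V_\theta=b_n\int_0^1\!\!\int_M\Up\,G[t\Up]\,dv_\theta\,dt.
\end{equation}
If $N$ is the Hessian matrix of $\Up$ in local coordinates on $M$, then
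\begin{equation}\label{eq:minors}
G[\Up]=\sum_{k=0}^m\tr\big(\sL_k(d\Up)\,\Lambda^kN\big).
\end{equation}
Here $\sL_k(d\Up)$ is a polynomial in $d\Up$ with constant term $\sL_k$, where
$\sL_0=G_\theta$, and $\sL_m(d\Up)=\sL_m$. The linearisation of $G$ at $0$ is
$\LL\Up=\operatorname{div}(\sL_1d\Up)$, the divergence being taken with respect
to $dv_\theta$. Hence
\begin{equation}\label{eq:second}
\frac{d^2}{dt^2}\Big|_{t=0}V_{e^{2t\Up}\theta}
=-b_n\int_M\sL_1(d\Up,d\Up)\,dv_\theta.
\end{equation}
\end{prop}

\begin{proof}
Let $\phi_t=e^{2f_t}\phi$ be the special defining function of
$e^{2t\Up}\theta$. Differentiating \eqref{eq:special} shows that
$\partial_tf_t|_{t=0}$ is constant along the gradient lines of $\phi$. By
Lemma~\ref{lem:special} it equals $\Up$, extended independently of $\tau$. The
level sets of $\phi_t$ thus move with initial velocity
$-2\tau\Up\,\partial/\partial\tau$, and \eqref{eq:detJ} gives
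$$
\frac d{dt}\Big|_{t=0}\Vol(\{\phi_t<2\tau\})
=2m\kappa_n\tau^{-m}\int_M\Up\det J(\tau)\,dv_\theta.
$$
By \eqref{eq:exact}, $\tau^m$ times the volume is smooth in $(t,\tau)$, so we
may take constant terms. The first variation of $V$ is therefore
$b_n\int_M\Up G_\theta\,dv_\theta$, and integration in $t$ gives
\eqref{eq:path}. Taking $\Up$ constant shows that
$\int_MG_\theta\,dv_\theta=0$ for every $\theta$.

Put $J_\Up(\tau)=\hat J(e^{2\Up}\tau)$, so that
$G[\Up]=[x^m]\det J_\Up(-x)$. This family solves \eqref{eq:jacobi} with $K_l$
replaced by $e^{2(l+2)\Up}\hat K_l$ and $\PF$ replaced by
$$
e^{2\Up}\hat\PF=\PF-\gF^{-1}\big(\operatorname{Hess}_{\gF}\Up
-d\Up\otimes d\Up+\tfrac12|d\Up|_{\gF}^2\,\gF\big).
$$
For $l\leq n-2$, the tensor $e^{2(l+2)\Up}\hat K_l$ is a polynomial in $d\Up$
with constant term $K_l$~\cite[Proposition~2.1]{gra}. By linearity of the
Jacobi equation,
$$
J_\Up=J^\circ-D^\circ\gF^{-1}\pi^*N\pi_*.
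$$
The coefficients of $J^\circ$ and $D^\circ$ that matter are polynomials in
$d\Up$, and they reduce to those of $J$ and $D$ when $d\Up=0$. Factor out
$\det J^\circ$ and use $\det(I+BN)=\sum_k\tr(\Lambda^kB\,\Lambda^kN)$ to obtain
\eqref{eq:minors}.

Finally, $\LL$ has principal part $\tr(\sL_1N)$ and annihilates constants. It
is formally self-adjoint because it represents the second variation of $V$.
These three properties force $\LL=\operatorname{div}(\sL_1d\,\cdot)$.
\end{proof}

\section{The anomaly when $n=2$ or $M$ is spherical (proof of
Corollary~\ref{cor:main})}\label{sec:n=2}

Write $\Theta\sim\sum_{k\geq-1}\Theta_k\tau^k$, so that
$$
\Theta_{-1}=\theta,\qquad\Theta_0=2\sigma,\qquad\Theta_1=\eta,\qquad
\Theta_2=\tfrac13\,\sigma\circ K_0.
$$
We first separate the contributions of $\theta$ and $\that$ in
Theorem~\ref{thm:main}. The averaging over $s$ used for this is modelled on the
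Aubin--Mabuchi energy of K\"ahler geometry.

\begin{lem}\label{lem:separate}
We have $V_{\that}-V_\theta=\cS(\that)-\cS(\theta)$ with
$$
\cS(\theta)=\kappa_n\sum\Big(1-\int_0^1\prod_{j=0}^n(1+sk_j)\,ds\Big)
\int_M\Theta_{k_0}\wedge d\Theta_{k_1}\wedge\dots\wedge d\Theta_{k_n}.
$$
The sum is over all nonzero tuples $(k_0,\dots,k_n)$ of integers $k_j\geq-1$
with sum zero. In the last integral each tuple is reordered so that $k_0=-1$.
\end{lem}

\begin{proof}
Consider any smooth function $u$ on $X$ that vanishes off $\UU$ and near its
inner boundary, and such that $-e^u$ is a defining function for $M$. Put
$F_s=d\bT-s\,dd^cu$. These are closed $(1,1)$-forms, and $F_1$ is smooth up to
$M$. The function
$$
\mathcal Z(z)=\int_0^1\!\!\int_\UU e^{zu}F_s^m\,ds,\qquad\Re z\gg0,
$$
continues meromorphically with at most simple poles, as one sees by Taylor
expansion in $e^u$. The same expansion shows that its constant term $I(u)$ at
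$z=0$ is also the constant term, as $\epsilon\to0^+$, of
$\int_0^1\int_{\UU\cap\{e^u>\epsilon\}}F_s^m\,ds$.

We claim that $I(u)$ does not depend on $u$. Vary $u$ in the direction of a
function $f$ that is smooth up to $M$. For large $\Re z$ we may integrate by
parts, and $\partial_s(sF_s^m)=F_s^m-ms\,dd^cu\wedge F_s^n$. The variation of
$\mathcal Z(z)$ is therefore
\begin{multline*}
\int_0^1\!\!\int_\UU e^{zu}\big(zfF_s^m-ms\,dd^cf\wedge F_s^n\big)\,ds\\
=z\int_\UU fe^{zu}F_1^m
-mz^2\int_0^1\!\!\int_\UU sfe^{zu}\,du\wedge d^cu\wedge F_s^n\,ds.
\end{multline*}
On the right, the first integral is regular at $z=0$ and the second has at most
a simple pole. So the variation vanishes at $z=0$, which proves the claim.

Now take $u=\log(-\phi)$ near $M$, and apply Lemma~\ref{lem:stokes} to
$\bT-s\,d^cu$. By \eqref{eq:Thetaprime}, the number
$[\tau^0]\int_0^1\CS(\Xi,\Theta+s\tau\Theta')\,ds$ is independent of $\theta$.
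By \eqref{eq:exact} and \eqref{eq:cocycle}, $V_\theta$ thus differs by a
constant independent of $\theta$ from
$$
\kappa_n[\tau^0]\int_0^1\big(\CS(\Theta_0,\Theta)
-\CS(\Theta_0,\Theta+s\tau\Theta')\big)\,ds.
$$
This is $\cS(\theta)$, because
$\Theta+s\tau\Theta'\sim\sum(1+sk)\Theta_k\tau^k$ and
$$
\CS(\Theta_0,\Theta_0+\beta)=\sum_{j=1}^m\binom mj
\int_M\beta\wedge(d\beta)^{j-1}\wedge(d\Theta_0)^{m-j}.\qedhere
$$
\end{proof}

When $n=1$ the lemma gives
$$
\cS(\theta)=\frac1{48}\int_M\eta\wedge d\theta
=\frac1{768}\int_M(\Scal^2-16|A|^2)\,\theta\wedge d\theta,
$$
in agreement with~\cite[Corollary~1.2]{ses}.

In general, differentiating $i\sigma=\la\nabla Z,Y\ra$ and
$i\eta=\la\nabla Y,Y\ra$ with the help of \eqref{eq:structure} gives
\begin{equation}\label{eq:deta}
d\sigma\equiv iP_{\al\bbar}\theta^\al\wedge\theta^{\bbar}\mod\theta,\qquad
d\eta=i\psi^\al\wedge\psi_\al-i\la R(\cdot,\cdot)Y,Y\ra.
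\end{equation}
If $M$ is spherical we may compute locally with a flat ambient metric. Then
$\Theta_k=0$ for $2\leq k\leq n$, and $d\eta=i\psi^\al\wedge\psi_\al$. Only
tuples with $k$ entries $-1$, $k$ entries $1$ and $m-2k$ entries $0$
contribute. Since $\int_0^1(1-s^2)^k\,ds=4^kk!^2/(2k+1)!$, the second formula
of Corollary~\ref{cor:main} follows.

Now let $n=2$. The tuples are the six permutations of $(-1,0,1)$, with weight
$\frac13$, and the three permutations of $(-1,-1,2)$, with weight $\frac12$.
Therefore
\begin{equation}\label{eq:S2}
-384\,\cS(\theta)=4\int_M\theta\wedge d\sigma\wedge d\eta
+\frac32\int_M\Theta_2(T)\,dv_\theta.
\end{equation}
Let $\RR$ be the K\"ahler curvature tensor of the ambient metric, so that
$$
\la R(\xi_1,\xi_2)\xi_3,\xi_4\ra=\RR(\xi_1,\ol\xi_2,\xi_3,\ol\xi_4)
-\RR(\xi_2,\ol\xi_1,\xi_3,\ol\xi_4).
$$
Define tensors on $M$ by
\begin{align*}
U_{\al\bbar}&=\RR(W_\al,\ol W_\beta,Y,\ol Y),&
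iQ_{\al\beta}&=\RR(W_\al,\ol Y,W_\beta,\ol Y),\\
y_\al&=\RR(W_\al,\ol Y,Y,\ol Y),&
\cO&=\RR(Y,\ol Y,Y,\ol Y).
\end{align*}
The ambient Ricci tensor vanishes on $\FF$, so $U$ is trace-free. The
coefficient of $\theta^\beta\wedge\theta$ in
$\la R(\cdot,\cdot)W_\al,Y\ra$, computed from \eqref{eq:structure}, is
\begin{equation}\label{eq:Q}
Q_{\al\beta}=iA_{\al\beta,T}-2iT_{\al,\beta}+2P_\al{}^\gamma A_{\gamma\beta},
\end{equation}
as in~\cite{gg}.

By \eqref{eq:deta}, the coefficient of $i\theta^\al\wedge\theta^{\bbar}$ in
$d\eta$ is
$$
H_{\al\bbar}=P_\al{}^\gamma P_{\gamma\bbar}
-A_{\al\gamma}A^\gamma{}_{\bbar}-U_{\al\bbar}.
$$
The first integrand in \eqref{eq:S2} is
$2(PH_\al{}^\al-P^{\al\bbar}H_{\al\bbar})\,dv_\theta$. A $2\times2$ matrix $a$
satisfies $\tr a\tr a^2-\tr a^3=\tr a\det a$, so this integrand equals
\begin{equation}\label{eq:firstterm}
2\Big(P\big(\det(P_\al{}^\beta)-|A|^2\big)
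+A^{\al\beta}P_\al{}^\gamma A_{\gamma\beta}
+P^{\al\bbar}U_{\al\bbar}\Big)\,dv_\theta.
\end{equation}

For the second integrand, note that $iY$ is a lift of $T$. Hence
$$
\Theta_2(T)=\tfrac13\Im\la R(Y,iY)Y,Y\ra=-\tfrac23\cO.
$$
As $n\geq2$, the first derivatives of the ambient Ricci tensor vanish on $\FF$.
The contracted Bianchi identity then gives
\begin{multline*}
h^{\al\bbar}(\nabla_{\ol W_\beta}\RR)(W_\al,\ol Y,Y,\ol Y)\\
=-(\nabla_{\ol Y}\RR)(Z,\ol Y,Y,\ol Y)-(\nabla_{\ol Y}\RR)(Y,\ol Z,Y,\ol Y)
=\cO.
\end{multline*}
The last step follows by differentiating the identities
$\RR(E,\cdot,\cdot,\cdot)=0$ and $\RR(\cdot,\ol E,\cdot,\cdot)=0$. Adding the
derivatives \eqref{eq:structure} of the frame, we obtain (compare~\cite{cg})
$$
y_{\al,}{}^\al=(1-n)\cO+2P^{\al\bbar}U_{\al\bbar}+A^{\al\beta}Q_{\al\beta}.
$$
The left-hand side integrates to zero. For $n=2$ it follows that
$$
\frac32\int_M\Theta_2(T)\,dv_\theta
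=-\int_M\big(2P^{\al\bbar}U_{\al\bbar}
+\Re(A^{\al\beta}Q_{\al\beta})\big)\,dv_\theta.
$$
Add this to the integral of \eqref{eq:firstterm} and substitute \eqref{eq:Q}.
The terms $P^{\al\bbar}U_{\al\bbar}$ and
$A^{\al\beta}P_\al{}^\gamma A_{\gamma\beta}$ cancel, and the first formula of
Corollary~\ref{cor:main} remains.

\section{Critical structures (proof of Theorem~\ref{thm:crit})}
\label{sec:crit}

\subsection{The range of the renormalised volume}
Since $m\leq2n$, there is a chart $(y^1,\dots,y^{2n+1})$ in which
$dy^1,\dots,dy^m$ are linearly independent on $\ker\theta$. The quadratic form
$\sL_m$ then takes a positive value $\ell$ on $dy^1\wedge\dots\wedge dy^m$. Put
$$
f=\sum_{j=1}^m\cos y^j\pm\cos s,\qquad s=y^1+\dots+y^m.
$$
The $m\times m$ Hessian of $f$ satisfies
$$
\det(-\partial^2f)=\prod_j\cos y^j\pm\cos s\sum_j\prod_{k\neq j}\cos y^k.
$$
As $m\geq2$, the only terms of $f\det(-\partial^2f)$ with nonzero mean are
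$m+1$ copies of $\pm\cos s\prod_j\cos y^j$. Each has mean $\pm2^{-m}$.

Let $\chi\geq0$ be a nonzero smooth function supported in the chart, and take
$\Up(y)=\delta\nu^{-1}\chi(y)f(\nu y)$ with $\delta>0$. Its $C^1$ norm is
$O(\delta)$, uniformly for $\nu\geq1$, and its Hessian is
$\delta\nu\chi\,(\partial^2f)(\nu y)+O(1)$. By \eqref{eq:path} and
\eqref{eq:minors}, as $\nu\to\infty$,
$$
V_{e^{2\Up}\theta}-V_\theta=\pm(-2)^{-m}b_n\delta^{m+1}\nu^n
\int_M\chi^{m+1}\ell\,dv_\theta+o(\nu^n).
$$
The anomaly is thus unbounded in both directions. The intermediate value
theorem along $t\mapsto t\Up$ proves (a).

\subsection{A maximum principle}
By Proposition~\ref{prop:MA}, $\theta$ is critical exactly when $G_\theta=0$.
We say that $\theta$ is of \emph{negative type} if $\sL_1,\dots,\sL_n$ are
positive definite. This is an open condition on the CR structure and on the
$2$-jet of the conformal factor. For $n=1$, comparing \eqref{eq:second} with
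the quadratic terms in~\cite[Theorem~1.1]{ses} shows that it reads
$\Scal+4|A|<0$.

\begin{lem}\label{lem:min}
Suppose that $\theta$ is of negative type at a point where $\Up$ has a local
minimum. Then $G[\Up]\geq G_\theta$ at that point, with equality only if the
Hessian of $\Up$ vanishes there.
\end{lem}

\begin{proof}
At this point $d\Up=0$, and all $\Lambda^kN$ and $\sL_k$ with $k\geq1$ are
positive semidefinite. So \eqref{eq:minors} gives
$G[\Up]\geq G_\theta+\tr(\sL_1N)$.
\end{proof}

\begin{prop}\label{prop:unique}
A critical structure $\theta$ of negative type is a strict local maximum, and
every critical structure on $M$ is a constant multiple of $\theta$. Every
nearby CR structure also has a critical structure of negative type.
\end{prop}

\begin{proof}
If $\Up$ is nonconstant and small in $C^2$, then $e^{2t\Up}\theta$ is of
negative type for $0\leq t\leq1$. By \eqref{eq:second},
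$t\mapsto V_{e^{2t\Up}\theta}$ is strictly concave, and its derivative at $0$
vanishes. This gives the strict local maximum.

Suppose next that $G[\Up]=0$, and let $q$ be a point where $\Up$ attains its
minimum. By Lemma~\ref{lem:min}, the first and second derivatives of $\Up$
vanish at $q$. Write
$$
0=\int_0^1\frac d{dt}G[t\Up]\,dt
=a^{jk}\partial_j\partial_k\Up+a^j\partial_j\Up.
$$
The coefficients are smooth and $(a^{jk})=\sL_1$ at $q$, so this linear
equation is elliptic near $q$. By Hopf's strong maximum principle, $\Up$ is
constant near $q$. The set of minimum points is therefore open and closed, and
$\Up$ is constant.

For the last assertion, Gray's theorem allows us to assume that the nearby CR
structures have contact distribution $\ker\theta$. Fix $0<\gamma<1$. By
Proposition~\ref{prop:MA}, $G$ is a polynomial map between the spaces of
$C^{2,\gamma}$ and $C^{0,\gamma}$ functions of mean zero. It depends
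continuously on the CR structure. For the original CR structure $G[0]=0$, and
$\LL=\operatorname{div}(\sL_1d\,\cdot)$ is an isomorphism between these spaces.
The implicit function theorem gives a small zero $\Up$ for each nearby CR
structure. It is smooth by elliptic regularity, and $e^{2\Up}\theta$ is of
negative type by openness.
\end{proof}

\subsection{Einstein structures}
Let $A=0$ and $P_{\al\bbar}=-\lambda h_{\al\bbar}$ for a constant
$\lambda\neq0$. Thus $\lambda$ and $\Scal$ have opposite signs.

\begin{lem}\label{lem:einstein}
For such a structure, $K_l=0$ for $l\leq n-2$.
\end{lem}

\begin{proof}
We use the explicit ambient metric of an Einstein structure;
compare~\cite{tak}. Rescale so that
$\Ric_{\al\bbar}=\epsilon(n+1)h_{\al\bbar}$ with $\epsilon=\pm1$. Locally
$$
M=\{w+\ol w+\varrho(z)=0\}\subset\C^n\times\C,\qquad
\theta=\Im\partial(w+\ol w+\varrho),
$$
where $\varrho$ is a transverse K\"ahler potential with
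$\det(\varrho_{\al\bbar})=e^{-\epsilon(n+1)\varrho}$. For the function
$\epsilon(e^{\epsilon(w+\ol w+\varrho)}-1)$, the determinant in \eqref{eq:MA}
is $-|e^{\epsilon(n+1)w}|^2$. Multiplying this function by
$|e^{-\epsilon(n+1)w/(n+2)}|^2$ therefore gives an exact solution. In suitable
holomorphic coordinates $(\zeta_0,\zeta_1,z)$, with
$\zeta_1=e^{\epsilon w}\zeta_0$, we then have
$$
\br=\epsilon\big(|\zeta_1|^2e^{\epsilon\varrho(z)}-|\zeta_0|^2\big),\qquad
\FF=\{\br=0,\ |\zeta_0|=1\}.
$$
The field $\partial/\partial\zeta_0$ is parallel. The vector $Y$ is normal to
$\FF$, so it lies in the complex span of $Z$ and $\partial/\partial\zeta_0$.
For small $\tau$, its parallel transport therefore lies in the span of
$E=Z+\tau Y$ and $\partial/\partial\zeta_0$. The curvature annihilates both
vectors, so $K=0$ in this model. The tensors $K_l$ with $l\leq n-2$ are local
invariants, and the lemma follows.
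\end{proof}

We may thus compute with $J=I+\tau\PF$ and $D=\tau I$. Here $T_\al=0$ and
$S=-\lambda^2$, so \eqref{eq:structure} gives
$$
\PF W_\al=-\lambda W_\al,\qquad\PF(iW_\al)=-\lambda\,iW_\al,\qquad
\PF(iZ)=iY,\qquad\PF(iY)=\lambda^2\,iZ.
$$
The gradient of $\Up$ on $\FF$ is $2\Up^\al W_\al+\Up_T\,iZ$. Therefore
\begin{gather*}
\det J(-x)=(1+\lambda x)^{2n}(1-\lambda^2x^2),\\
B(x)(d\Up,d\Up)=\frac{4x\,\Up_\al\Up^\al}{1+\lambda x}
+\frac{x^2\,\Up_T^2}{1-\lambda^2x^2}.
\end{gather*}
Since $\binom{2n}{n+1}=\binom{2n}{n-1}$, we get $G_\theta=0$.

Complete $\theta$ to a coframe by $B_1$-orthonormal covectors that annihilate
$T$. In the induced basis $\sL_k$ is diagonal. Its entries on the basis
elements without and with a factor $\theta$ are, respectively,
$$
\lambda^{n+1-k}\left(\binom{2n-k}{n-1}-\binom{2n-k}{n+1}\right)
\qquad\text{and}\qquad\lambda^{n-k}\binom{2n+1-k}{n+1}.
$$
For $1\leq k\leq n$ both numerical factors are positive; for the first, note
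that $n-1$ is closer to $n-k/2$ than $n+1$ is. In particular,
$$
\sL_1(d\Up,d\Up)=\frac{\lambda^{n-1}}{n+1}\binom{2n}n
\big(4\lambda\,\Up_\al\Up^\al+n\,\Up_T^2\big).
$$
If $\Scal>0$ this form is indefinite, and rapidly oscillating functions give
\eqref{eq:second} either sign. If $\Scal<0$, then $\theta$ is of negative type.
Parts (b) and (c) now follow from Proposition~\ref{prop:unique}.

\subsection{Boundaries without critical structures}
We glue two negative Einstein structures so that they meet along a corner, and
use them as a barrier. Corners of a similar kind were found by
Li--Nguyen~\cite{ln} for the $\sigma_k$-Loewner--Nirenberg problem on annuli.

Use coordinates $(z,\zeta)\in\C^n\times\C$ on the closed unit ball, and let
$\theta_S$ be the standard pseudohermitian structure on the sphere. The form
$\theta_0=|\zeta|^{-2}\theta_S$ is Einstein with $\Scal<0$. Indeed, it is the
model in the proof of Lemma~\ref{lem:einstein} with $\zeta=e^w$ and
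$\varrho=-\log(1-|z|^2)$. It is invariant under the subgroup $SU(n,1)$ that
preserves $\{\zeta=0\}$. Choose a torsion-free cocompact lattice
$\Gamma\subset SU(n,1)$~\cite{bor}. Then
$$
\ol X_0=\Gamma\backslash\{|z|^2+|\zeta|^2\leq1,\ |z|<1\}
$$
is a compact disc bundle, and $\theta_0$ descends to its boundary $M_0$.

As $b\to1^-$, the automorphisms
$$
(z,\zeta)\longmapsto\Big(\frac{\sqrt{1-b^2}\,z}{1-b\zeta},
\frac{\zeta-b}{1-b\zeta}\Big)
$$
shrink the part $\{\Re\zeta\leq\frac12\}$ of the closed ball to the point
$(0,-1)$. For $b$ close to $1$ they therefore embed it in $\ol X_0$, and we use
this embedding as a chart. In this chart
$\theta_0=(1-b^2)|\zeta-b|^{-2}\theta_S$.

Take two copies of $\ol X_0\setminus\{\Re\zeta\leq-\frac12\}$ and identify
their slabs $\{|\Re\zeta|<\frac12\}$ by $\zeta\mapsto-\zeta$. The result is a
compact complex manifold $\ol X$ with connected spherical boundary $M$. Its
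interior is complete and complex hyperbolic.

Let $M_\pm\subset M$ be the two copies of the compact set
$M_0\setminus\{\Re\zeta<-\frac14\}$, and let $\theta_\pm$ be the copies of
$\theta_0$ on them. These sets cover $M$. On their intersection
$\{|\Re\zeta|\leq\frac14\}$ we have
$\theta_\pm=(1-b^2)|\zeta\mp b|^{-2}\theta_S$. Hence
\begin{equation}\label{eq:ridge}
\theta_\pm/\theta_\mp<1\qquad\text{on }
\partial M_\pm=\{\Re\zeta=\mp\tfrac14\}.
\end{equation}

On the closed manifold $M_0$, the image of $\LL$ consists of all functions of
mean zero. So there is a function $f$ with $\LL f=1$ outside
$\{\Re\zeta<-\frac14\}$. Replace $\theta_0$ by $e^{2tf}\theta_0$ for a small
$t>0$. The new forms $\theta_\pm$ are of negative type, satisfy
\eqref{eq:ridge}, and have $G_{\theta_\pm}>0$ on $M_\pm$. All three properties
persist for nearby CR structures, which we again take to have the same contact
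distribution.

Let $\theta$ be any pseudohermitian structure for one of these CR structures.
Of the two functions $\theta_\pm/\theta$ on $M_\pm$, take one with the larger
maximum. By \eqref{eq:ridge}, this maximum is attained at an interior point.
Near that point $\theta=e^{2\Up}\theta_\pm$, and $\Up$ has a local minimum
there. Lemma~\ref{lem:min} gives $e^{2m\Up}G_\theta\geq G_{\theta_\pm}>0$ at
the point, so $\theta$ is not critical. This proves (d).

\section{Example: the unit ball in $\C^{n+1}$}\label{sec:ball}

Take $\rho=|z|^2-1$ and the standard $\theta$, for which
$\int_Mdv_\theta=(2\pi)^m$. The ambient metric is flat. In the linear
coordinates $(z^0,z^0z)$ we have $Z=z^0(1,z)$ and $Y=\frac12z^0(-1,z)$ on
$\FF=\{|z^0|=|z|=1\}$. Hence $\sigma=d\arg z^0+\frac12\theta$ and
$\eta=\frac14\theta$, so that
$$
\Theta=2\,d\arg z^0+\tau^{-1}(1+\tau/2)^2\,\theta.
$$
Here \eqref{eq:dv} holds on the whole ball, and Stokes' theorem gives
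$$
\Vol(\{\phi<2\tau\})=\kappa_n\CS(2\,d\arg z^0,\Theta)
=\kappa_n(2\pi)^m\tau^{-m}(1+\tau/2)^{2m}.
$$
The constant term is
$$
V_\theta=\frac{(-\pi/4)^{n+1}}{(n+1)!}\binom{2n+2}{n+1}.
$$
For $n=1$ this is the value $3\pi^2/16$ found in~\cite{ses}. By
Theorem~\ref{thm:crit}, the standard structure is a saddle point in every
dimension, and every real number is a renormalised volume of the ball.

\end{document}
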